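# Second-order asymptotics for the sequential design of experiments and decentralized multihypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Chernoff's sequential design problem with finitely many hypotheses and an arbitrary family of experiments. This includes decentralized detection with adaptive quantizers. Under a moment condition, the least expected sample size at error level $e^{-L}$ is $L/I+\Gamma\sqrt L+o(\sqrt L)$, and we identify $\Gamma$ for every problem. Under nondegeneracy conditions it is $L/I+\kappa\log L+O(1)$, where $\kappa$ depends on the curvature of the set of Kullback–Leibler vectors. In that case we construct a test whose Bayes risk is within $O(c)$ of optimal, where $c$ is the cost per observation. It uses $O((\log\log(1/c))^2)$ stages, and we prove that this order cannot be improved. This answers a question of Wang and Mei.

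## 1. The problem and previous results

There are $M$ hypotheses and a measurable set $\mathcal A$ of experiments. Under hypothesis $m$, experiment $a$ gives a fresh observation with density $f_m^a$, jointly measurable in $a$ and the observation. A test chooses experiments adaptively, possibly at random, stops at an almost surely finite time $N$, and outputs $\hat m$. We assume throughout:

- **(A1)** For some $\delta>0$, $\sup_a\mathbb E_m(f_m^a/f_j^a)^\delta<\infty$ for all $m\ne j$.
- **(A2)** Every two hypotheses are distinguished by some experiment.

A test has *level $L$* if $\mathbb P_m(\hat m\neq m)\le e^{-L}$ for all $m$. Let $n_m(L)$ be the infimum of $\mathbb E_mN$ over such tests. Let $R(c)$ be the optimal Bayes risk for a prior $\pi_m>0$, cost $c$ per observation, positive losses for wrong decisions and no loss for correct ones. In Bayesian statements, $L=\log(1/c)$.

The decentralized problem of Wang and Mei [1] is the case where an experiment is a vector of quantizers, one per sensor, and the observation is the vector of messages. Here the sensors may be dependent. By data processing, (A1) holds if it holds for the raw data. It is stronger than the finite-divergence assumption of [1].

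The best previous results are as follows.

- **General families, first order.** The relation $n_m(L)\sim L/I_m$ goes back to Chernoff [2] and Kiefer and Sacks [3]; see also [4, 5]. Wang and Mei [1] attained it in the decentralized problem with two-stage tests. They asked for higher-order optimality and expected that more stages would be needed.
- **One experiment.** Lorden [6] found tests within $O(c)$ and $o(c)$ of the Bayes risk. Expansions with a $\sqrt L$ term are due to Dragalin, Tartakovsky and Veeravalli [7] and, for multiple testing, to Liu and Song [8].
- **Finitely many experiments.** Keener [9] gave sufficient conditions for second-order efficiency through a random-walk control problem. That problem was studied further by Lalley and Lorden [10]; see also [11].

To my knowledge, no second-order expansion was known for general families. Quantizers of continuous data form a continuum, so the finite theory does not cover them.

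## 2. Results

Fix $m$, put $d=M-1$, and suppress $m$ from the notation. Vector inequalities are coordinatewise. Let $\xi=(\log f_m^a/f_j^a)_{j\ne m}$ have mean $\mu(a)\geq 0$ and covariance $\Sigma(a)$ under $m$. Define
$$B=\{w\in\mathbb R_+^d:\langle w,\mu(a)\rangle\le1\ \text{for all }a\},\qquad g(y)=\max_{w\in B}\langle w,y\rangle .$$
The set $B$ is compact by (A2). So $g$ is convex, homogeneous, nondecreasing and Lipschitz. By the minimax theorem, $I=1/g(\mathbf 1)$ is the maximin information number of [1, 2]. Let $B^*$ be the set of $w\in B$ attaining $g(\mathbf 1)$.

### The square-root term

Let $\mathcal K$ be the closed convex hull of the pairs $(\mu(a),\Sigma(a))$. It is compact. Define
$$\Gamma=\inf\ \mathbb E\max_{w\in B^*}\Big\langle w,\int_0^{1/I}Q_s^{1/2}\,dW_s\Big\rangle .$$
The infimum is over filtered spaces carrying a $d$-dimensional Brownian motion $W$ and a progressive process $(b_s,Q_s)\in\mathcal K$ with $\int_0^{1/I}b_s\,ds\ge\mathbf 1$ almost surely.

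**Theorem 1.** *For every problem satisfying (A1) and (A2),*
$$n_m(L)=L/I_m+\Gamma_m\sqrt L+o(\sqrt L).$$
*One level-$L$ test attains this for all $m$ simultaneously, and*
$$R(c)=c\sum_m\pi_m\big(L/I_m+\Gamma_m\sqrt L\big)+o(c\sqrt L).$$
*Moreover, $\Gamma=0$ if and only if some $(b,Q)\in\mathcal K$ has $b\ge I\mathbf 1$ and $Q(w-w')=0$ for all $w,w'\in B^*$.*

In particular, $\Gamma=0$ whenever $B^*$ is a single point. The next theorem gives the true second term in the nondegenerate case.

### The logarithmic term

Take $w\in B^*$, with support $J$. Define the *gap* $\Delta(a)=1-\langle w,\mu(a)\rangle\in[0,1]$. Consider the following condition.

- **(R1)** There are experiments $a_1,\dots,a_r$ with gap zero whose means, restricted to $J$, are linearly independent. There is a positive probability vector $p$ such that $\bar\mu=\sum p_i\mu(a_i)$ has $\bar\mu_j=I$ for $j\in J$ and $\bar\mu_j>I$ otherwise.

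Let $\mathcal E$ be the space of vectors supported on $J$ and orthogonal to all $\mu(a_i)$. Let $\Pi$ be the orthogonal projection onto $\mathcal E$, and let $S_i=\Pi\Sigma(a_i)\Pi$, acting on $\mathcal E$.

Call $m$ **regular** if (R1) holds and either $\mathcal E=\{0\}$ or there is a partition $\mathcal A=\bigcup\mathcal A_i$, with $a_i\in\mathcal A_i$, satisfying the following.

- **(R2)** On $\mathcal A_i$, $\ |\mu(a)-\mu(a_i)|+|\Sigma(a)-\Sigma(a_i)|\le C\sqrt{\Delta(a)}$.
- **(R3)** There are matrices $H_i\succeq0$ on $\mathcal E$ such that, as $\lambda\to0$ in $\mathcal E$,
$$\sup_{a\in\mathcal A_i}\{\langle\lambda,\mu(a)\rangle-\Delta(a)\}=\tfrac12\lambda^\top H_i\lambda+O(|\lambda|^3).$$
- **(R4)** The sum $\sum_iH_i$ is nonsingular. If $\sum_{i\in U}H_i$ is singular for a nonempty set $U$, then no $S_i$ with $i\in U$ vanishes on its kernel.

For example, (R2) and (R3) hold when $\mathcal A$ is a compact manifold, $\mu$ and $\Sigma$ are smooth, and the $a_i$ are the only zeros of $\Delta$ and are nondegenerate. Condition (R4) holds if each $H_i$ is positive definite.

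On $\mathbb R^r$ we use the $\ell^1$ norm. Put $H(t)=\sum t_iH_i$ and $S(t)=\sum t_iS_i$. A *path* is a continuous, coordinatewise nondecreasing curve in $\mathbb R^r_+\setminus\{0\}$, parametrized by its norm. Define
$$\mathcal C(\gamma)=\frac12\int\operatorname{tr}\big(H(\gamma)^{-1}S(d\gamma)\big),\qquad
\kappa=\inf_{u>1}\ \inf_{\gamma:\,p\to up}\frac{\mathcal C(\gamma)}{\log u},$$
with $\kappa=0$ if $\mathcal E=\{0\}$. For $r=1$ this is simply
$$\kappa=\tfrac12\operatorname{tr}(H_1^{-1}S_1).$$

As in [1], a *stage* is a run of steps during which the experiment is drawn from one fixed distribution. Stages may end at arbitrary stopping times.

**Theorem 2.** *If $m$ is regular, then*
$$n_m(L)=L/I_m+\kappa_m\log L+O(1).$$
*If all hypotheses are regular, one level-$L$ test with $O(\log^2L)$ expected stages attains this for all $m$. Its risk is $R(c)+O(c)$, and*
$$R(c)=c\sum_m\pi_m\Big(\frac{\log(1/c)}{I_m}+\kappa_m\log\log\frac1c\Big)+O(c).$$

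**Theorem 3.** *Let $m$ be regular with $r=1$ and $\kappa>0$. Every level-$L$ test with at most $k$ expected stages under $m$ satisfies*
$$\mathbb E_mN\ge \frac LI+\kappa\log L+\frac1C\min\Big(\log L,\frac{\log^2L}{k}\Big)-C,$$
*where $C$ depends only on the problem. If the other hypotheses are also regular, then order $(\log\log(1/c))^2$ expected stages are necessary and sufficient for risk $R(c)+O(c)$.*

For finite $\mathcal A$, regularity forces $\mathcal E=\{0\}$. That is the nondegenerate situation of the finite theory [9, 10], and I claim no novelty for it. Section 9 gives a one-bit quantization problem to which Theorems 2 and 3 apply with $\kappa>0$.

The reduction to a control problem follows the idea of [9, 10]. The test in Section 7 is a re-solving scheme of the kind that gives logarithmic regret in online resource allocation [12, 13].

## 3. Reduction to a control problem

Constants $C$ depend only on the problem and may change from line to line. We take $L$ large. By (A1) and $\mathbb Ee^{-\xi_j}\le1$, the variable $|\xi|$ has a uniformly bounded exponential moment.

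Let $Z_n$ be the sum of the first $n$ vectors $\xi$. For a starting point $y$, call $Y_n=y-Z_n$ the *deficit*. Unless stated otherwise, $y=L\mathbf 1$. Let $\tau=\min\{n:Y_n\le0\}$, and let $V(y)$ be the infimum of $\mathbb E\tau$ over all policies. Wald's identity, applied to each $w\in B$, gives
$$V\ge g. \tag{1}$$
Fix a finite mixture $a_\circ$ of experiments that distinguishes every pair of hypotheses.

**Lemma 1.**

(a) *Using $a_\circ$ repeatedly gives $\mathbb E\tau\le C(1+|y_+|)$.*

(b) *There is a deterministic list of at most $g(y)+C$ experiments whose means sum to at least $y$. After it is run, $\mathbb E|Y_+|\le C\sqrt{g(y)+1}$.*

*Proof.* (a) Every coordinate has positive drift. Chernoff's bound gives $\mathbb P(\tau>n)\le de^{-n/C}$ for $n\ge C|y_+|$.

(b) By separation, $y\le g(y)b$ for some $b$ in the closed convex hull of the means. Approximate $b$ within $1/(1+g(y))$ by a convex combination of $d+1$ means, and round the resulting counts up. Append boundedly many copies of the experiments in $a_\circ$. The last claim follows by computing the variance. Rounding $y$ up to a lattice makes the choice measurable. ∎

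**Lemma 2.** *Suppose a test has maximal error probability $\alpha$. Follow it until time $N$ and use $a_\circ$ afterwards. Then, for every $K\ge0$,*
$$\mathbb E\tau\le\mathbb EN+C(1+K+e^{L-K}\alpha).$$

*Proof.* Let $z$ be the $j$th coordinate of $Z_N$. On $\{\hat m=m\}$, use $(L-z)_+\le K+e^{L-K-z}$. On its complement, use $(L-z)_+\le K+e^{L-K}+e^{-z}$. By change of measure, $\mathbb E[e^{-z};\hat m=m]\le\alpha$ and $\mathbb Ee^{-z}\le1$. Hence $\mathbb E(L-z)_+\le K+1+2e^{L-K}\alpha$. Now apply Lemma 1(a). ∎

Write $V_m=V_m(L\mathbf 1)$. The risk of a test, divided by $c$, is at least $\sum\pi_m\mathbb E_mN+2c_0e^L\alpha$ for some fixed $c_0>0$. With $K$ a large constant, Lemma 2 gives $\mathbb E_mN\ge V_m-C-c_0e^L\alpha$ for each $m$. Therefore
$$n_m(L)\ge V_m-C,\qquad R(c)/c\ge\sum_m\pi_mV_m-C. \tag{2}$$
The same inequalities show:
$$\text{risk}\le c\sum\pi_mV_m+O(c)\ \Longrightarrow\ \alpha=O(c)\ \text{ and }\ \mathbb E_mN\le V_m+O(1)\ \text{for all }m. \tag{3}$$

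### The form of our tests

Let $\bar a_m$ be the mixture in (R1) if $m$ is regular, and $a_\circ$ otherwise. It distinguishes $m$ from every other hypothesis. Our tests have three phases.

1. **Identification.** Cycle through the hypotheses. A trial of hypothesis $k$ uses $\bar a_k$. It is abandoned as soon as a log-likelihood ratio of $k$ against another hypothesis, computed within the trial, falls below $-\log 2M$. The first trial to survive $\ell=\lceil L^{1/4}\rceil$ steps ends the phase, at time $\sigma_0$.
2. **Plan.** Run a plan for the surviving hypothesis, ending at time $\sigma$. The plans are given in Sections 4 and 7. Their lengths have $L^2$ norm $O(L)$ under every hypothesis.
3. **Finish.** Use $a_\circ$ until some hypothesis has cumulative log-likelihood ratio at least $L+\log M$ against all others. Output that hypothesis.

By change of measure, this test has level $L$.

Under $m$, a trial of $m$ survives with probability at least $1/2$, by Ville's inequality. A trial of $k\ne m$ contains a walk with negative drift. Its length therefore has an exponential tail, uniformly in $L$, and it survives with probability at most $Ce^{-\ell/C}$. The number of trials has a geometric tail. It follows that
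$$\|\sigma_0\|_q+\|Z_{\sigma_0}\|_q\le C_qL^{1/4}\quad\text{for all }q<\infty. \tag{4}$$
For regular $m$, the expected total gap in this phase is $O(1)$, because trials of $m$ have gap zero.

A wrong identification has probability at most $Ce^{-\ell/C}$. By Cauchy–Schwarz it contributes $o(1)$ to the expected lengths, gaps and deficits below, so we ignore it. Lemma 1(a) gives
$$\mathbb EN\le\mathbb E\sigma+C\big(1+\mathbb E|(Y_\sigma)_+|\big). \tag{5}$$
It remains to bound $V$ from below and to construct plans.

## 4. Proof of Theorem 1

**Lower bound.** Take policies within $1$ of $V(L\mathbf 1)$, continued arbitrarily after $\tau$. By Lemma 1, $\mathbb E\tau\le L/I+C\sqrt L$. Write $Z=\bar Z+\tilde Z$, where $\bar Z$ is the sum of the conditional means and $\tilde Z$ is a martingale.

For $w\in B^*$ we have $\langle w,Z_\tau\rangle\ge L/I$ and $\langle w,\bar Z_\tau\rangle\le\tau$. Thus
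$$\tau-L/I\ge\max_{w\in B^*}\langle w,-\tilde Z_\tau\rangle. \tag{6}$$
Since $\mathbb E|\tilde Z_\tau|^2\le CL$, the negative part of the left side has mean $O(\sqrt L)$. With $n=\lfloor L/I\rfloor$, we obtain $\mathbb E|\tau-n|=O(\sqrt L)$. Hence $\mathbb E|\tilde Z_\tau-\tilde Z_n|^2=O(\sqrt L)$ and $\bar Z_n/L\ge\mathbf 1-o_{\mathbb P}(1)$.

On $[0,1/I]$, consider the processes $-\tilde Z_{\lfloor sL\rfloor}/\sqrt L$ and $\bar Z_{\lfloor sL\rfloor}/L$, together with the accumulated conditional covariance divided by $L$. The increments have bounded conditional fourth moments. So this triple is tight with continuous limits, and its first component is bounded in $L^4$.

In any limit, the last two components have all difference quotients in $\mathcal K$. They therefore equal $\int b$ and $\int Q$ with $(b,Q)\in\mathcal K$, and $\int_0^{1/I}b\ge\mathbf 1$. By uniform integrability, the first component is a martingale for the joint filtration, with bracket $\int Q$. On an extension of the space it equals $\int Q^{1/2}dW$. Taking expectations in (6) gives
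$$\liminf_{L\to\infty}\,(V(L\mathbf 1)-L/I)/\sqrt L\ge\Gamma.$$

**The plan.** Fix an admissible control, and let $X$ be its terminal stochastic integral. Fix $\epsilon\in(0,1)$ and an integer $K$, and put $h=1/(IK)$. Let $U_k=(b^k,Q^k)\in\mathcal K$ be the average of the control over $[(k-1)h,kh]$. Extending $W$, put $\zeta_k=(W_{(k+1)h}-W_{kh})/\sqrt h$.

Then $h\sum_k b^k\ge\mathbf 1$, and $\zeta_k$ is standard normal and independent of $(U_1,\zeta_1,\dots,\zeta_{k-1},U_k)$. By Lebesgue differentiation and the Itô isometry,
$$X^K:=\sqrt h\sum_{k=1}^K(Q^k)^{1/2}\zeta_k\to X\quad\text{in }L^2\text{ as }K\to\infty.$$

Let $n=\lfloor(1-\epsilon)hL\rfloor$. For each $(b,Q)\in\mathcal K$, Carathéodory's theorem gives a list of $n$ experiments with total mean $nb+O(1)$ and total covariance $nQ+O(1)$. Using a $1/n$-net, finitely many lists suffice for each $n$. By the Lindeberg theorem and compactness, the centered sum can be coupled to $-\sqrt n\,Q^{1/2}\zeta$, with $\zeta$ standard normal. The $L^1$ error is $o(\sqrt L)$, uniformly in $(b,Q)$.

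For $k=1,\dots,K$, the plan does the following:

1. Draw $U_k$ from its conditional law given the earlier $U$'s and $\zeta$'s.
2. Run the list for $U_k$.
3. Draw $\zeta_k$ from the coupling, conditionally on the observed sum.

Under $m$, this reproduces the joint law of the $U_k$ and $\zeta_k$. By (4), the deficit afterwards satisfies
$$Y\le\epsilon L\mathbf 1+\sqrt{(1-\epsilon)L}\,X^K+\rho,\qquad\mathbb E|\rho|=o(\sqrt L).$$
The directional derivative of $g$ at $\mathbf 1$ is $\max_{w\in B^*}\langle w,\cdot\rangle$. Dominated convergence gives
$$\mathbb Eg(Y)\le\epsilon L/I+\sqrt{(1-\epsilon)L}\ \mathbb E\max_{w\in B^*}\langle w,X^K\rangle+o(\sqrt L).$$
The plan ends by running the list of Lemma 1(b) for $Y$. By (5),
$$\limsup_{L\to\infty}\frac{\mathbb EN-L/I}{\sqrt L}\le\mathbb E\max_{w\in B^*}\langle w,X^K\rangle+C\sqrt\epsilon .$$
The right side can be made arbitrarily close to $\Gamma$. Letting the control, $K$ and $\epsilon$ vary slowly with $L$, and using (2), proves both expansions.

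**The criterion.** Clearly $\Gamma\ge0$. If a pair $(b,Q)$ as in the statement exists, the constant control gives $\Gamma=0$.

Otherwise, choose finitely many differences $v=w-w'$ that span the span of $B^*-B^*$. By compactness, $\sum_v v^\top Qv\ge1/C$ whenever $(b,Q)\in\mathcal K$ and $b\ge I\mathbf 1$. The time average of an admissible control is such a pair, so $\sum_v\mathbb E\langle v,X\rangle^2\ge1/C$. Fourth moments are uniformly bounded, so Hölder's inequality gives $\mathbb E|\langle v,X\rangle|\ge1/C$ for some $v$. Finally, $\mathbb E\max_{w\in B^*}\langle w,X\rangle\ge\frac12\mathbb E|\langle v,X\rangle|$. ∎

## 5. The path problem

From now on $m$ is regular. In Sections 5 and 6 assume $\mathcal E\ne\{0\}$, since otherwise (1) is already the required lower bound.

For small $\epsilon$ with $H(p)\succeq2\epsilon$, define the convex cone
$$\mathcal G=\{t\ge0:H(t)\succeq\epsilon|t|\}.$$
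Let $A(t)$ be the inverse of the matrix obtained from $H(t)$ by raising all eigenvalues below $\epsilon|t|$ to $\epsilon|t|$. Then $AHA\preceq A$, and $A=H^{-1}$ on $\mathcal G$. The map $A$ is locally Lipschitz and homogeneous of degree $-1$.

Put $k_i(t)=\frac12\operatorname{tr}(A(t)S_i)$ and $\mathcal C_\epsilon(\gamma)=\int\sum_i k_i(\gamma)\,d\gamma_i$. Both costs are invariant under scaling of the path, and $\mathcal C_\epsilon\le\mathcal C$.

**Lemma 3.** *For sufficiently small fixed $\epsilon$:*

(a) *Every path from $t$ to $t'$ has $\mathcal C_\epsilon\ge\kappa\log(|t'|/|t|)-C$.*

(b) *For every $u\ge1$, some path in $\mathcal G$ from a point of norm $1$ to $up$ has $\mathcal C\le\kappa\log u+C$.*

*Proof.* In Steps 1 to 3, $C$ does not depend on $\epsilon$.

*Step 1: leaving $\mathcal G$ is expensive.* Suppose a path passes through $t\notin\mathcal G$, scaled so that $|t|=1$. Let $U=\{i:t_i\ge\sqrt\epsilon\}$. The matrix $\sum_{i\in U}H_i$ is singular, since otherwise $H(t)\succeq\sqrt\epsilon/C\succeq\epsilon$. For $i\in U$, (R4) gives a unit vector $v$ in its kernel with $v^\top S_iv\ge1/C$.

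For $t'\le t$ we have $v^\top A(t')^{-1}v\le C\sqrt\epsilon$. Cauchy–Schwarz gives $A(t')\succeq vv^\top/(C\sqrt\epsilon)$, so $k_i(t')\ge1/(C\sqrt\epsilon)$. Between norms $1/2$ and $1$, the coordinates in $U$ increase in total by at least $1/2-r\sqrt\epsilon$. That part of the path therefore costs at least $1/(C\sqrt\epsilon)$.

*Step 2: moving endpoints to the ray through $p$.* Put $q(t)=2|t|p/\min_ip_i-t$. Then $|q(t)|\ge|t|$ and $q(t)\ge\frac12|q(t)|p$, so $q(t)\in\mathcal G$.

Given a path in $\mathcal G$ from $t$ to $t'$, translate it by $q(t)$. It stays in $\mathcal G$, and its cost does not increase because $H^{-1}$ decreases. Join its new endpoint $t''$ to $t''+q(t'')$ by a segment. This costs at most $\int_0^1C(\epsilon+s)^{-1}ds\le C\log(1/\epsilon)$. The resulting path starts and ends on the ray, and the ratio of its endpoint norms is at least $|t'|/|t|$.

*Step 3: surgery.* Cut a path $\gamma$ from norm $1$ to norm $2^n$ into $n$ dyadic pieces. Suppose $b$ of them are not contained in $\mathcal G$. Mark these pieces and their predecessors. By Step 1, the marked pieces cost at least $(b-1)/(C\sqrt\epsilon)$ in total.

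Replace each marked piece by the segment from $p$ to $2p$. Apply Step 2 to each of the at most $b+1$ maximal unmarked runs. Rescale and concatenate. We obtain a path $\gamma'$ in $\mathcal G$ from $p$ to $u'p$, with $u'\ge2^n$, and
$$\mathcal C(\gamma')\le\mathcal C_\epsilon(\gamma)-\frac{b-1}{C\sqrt\epsilon}+C(b+1)\log\frac1\epsilon\le\mathcal C_\epsilon(\gamma)+C_\epsilon$$
for small $\epsilon$. By the definition of $\kappa$, the left side is at least $\kappa n\log2$. Dropping a final partial piece proves (a).

*Step 4.* Let $\psi(n)$ be the infimum of $\mathcal C_\epsilon$ over paths from norm $1$ to norm $2^n$. It is superadditive. Repeating rescaled copies of a nearly optimal path from $p$ to $up$ shows that $\limsup\psi(n)/n\le\kappa\log2$. Hence $\psi(n)\le\kappa n\log2$ for every $n$.

Take $n=\lceil\log_2u\rceil$ and apply Step 3 to a near-minimizer. Rescale the result to end at $up$, and discard the part of norm below $1$. This proves (b). ∎

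Fix this $\epsilon$. For $t\in\mathbb R^r$, write $T=\sum t_i$.

**Lemma 4.** *There is a smooth function $\varphi$ such that, when $T$ is large and $|t|\le2T$,*
$$\varphi=\kappa\log T+O(1),\quad|\nabla\varphi|\le C/T,\quad|\nabla^2\varphi|\le CT^{-3/2},\quad\partial_i\varphi\le k_i(t_+)+CT^{-3/2}.$$

*Proof.* For nonzero $t\ge0$, let
$$\varphi_0(t)=\sup\{\kappa\log|t'|-\mathcal C_\epsilon(\gamma):\gamma\text{ a path from }t\text{ to some }t'\}.$$
The trivial path and Lemma 3(a) give $\varphi_0=\kappa\log|t|+O(1)$. Since $|\nabla k_i|\le C/|t|^2$, translating paths shows that $\varphi_0$ has local Lipschitz constant $C/|t|$. Prefixing a segment gives
$$\varphi_0(t+he_i)-\varphi_0(t)\le\int_0^hk_i(t+se_i)\,ds.$$
As $k_i\ge0$, the function $\varphi_0(t_+)$ has $i$th partial derivative at most $k_i(t_+)$ almost everywhere.

Set $\varphi(t)=\int\varphi_0((t+\sqrt Tz)_+)\chi(z)\,dz$, where $\chi$ is a smooth probability density supported in the unit ball. Differentiating under the integral gives the first-derivative bounds. After a change of variables, a second derivative can be put on the kernel, which contributes a factor $O(T^{-1/2})$. ∎

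## 6. The lower bound in Theorem 2

Choose a linear map $t:\mathbb R^d\to\mathbb R^r$, depending only on the coordinates in $J$, such that $t(\mu(a_i))=e_i$ and $\sum_it_i(y)=\langle w,y\rangle$. It exists by (R1). For a deficit $y$, write
$$t=t(y),\quad T=\langle w,y\rangle,\quad x=\Pi y,\quad D=|x|+|t_-|,\quad\Lambda=T^{-0.4}.$$
At $y=L\mathbf 1$ we have $t=Lp/I$ and $x=0$.

The proof uses an auxiliary martingale $\lambda\in\mathcal E$, which perturbs the dual vector $w$. Start with $\lambda=0$. When experiment $a$ produces $\xi$, update
$$y'=y-\xi,\qquad\lambda'=\lambda-A\,\Pi(\xi-\mu(a)),\qquad A=A(t_+).$$
Define
$$F(y,\lambda)=T+\langle\lambda,y\rangle-\tfrac12\lambda^\top H(t)\lambda+\varphi(t)-T^{1.9}|\lambda|^4+T^{-0.05}.$$
The last two terms serve to absorb errors. For a large constant $T_*$, let
$$\mathcal D=\{(y,\lambda):T\ge T_*,\ |\lambda|\le\Lambda,\ D\le T^{0.7}\}.$$

### One step inside $\mathcal D$

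Fix a state in $\mathcal D$ and any $a\in\mathcal A_i$, and write $\Delta=\Delta(a)$. Let $\mathbb E'$ denote conditional expectation restricted to the event $\{|\xi|\le T^{0.1}\}$. The complement has probability at most $Ce^{-T^{0.1}/C}$, so the restriction changes each moment used below by $O(T^{-10})$.

We use Taylor's formula, (R2), $|A|\le C/T$, and the fact that $\lambda'-\lambda$ has mean zero. Up to errors $O(T^{-1.4})$, the terms of $1+\mathbb E'F'-F$ have the following lower bounds.

| Term | Lower bound for its contribution |
|---|---|
| $T$, together with the $1$ | $\Delta$ |
| $\langle\lambda,y\rangle$ | $-\langle\lambda,\mu(a)\rangle+\operatorname{tr}(AS_i)-C\sqrt\Delta/T$ |
| $-\frac12\lambda^\top H(t)\lambda$ | $\frac12\lambda^\top H_i\lambda-\frac12\operatorname{tr}(AS_i)-C\sqrt\Delta\,T^{-0.8}$ |
| $\varphi$ | $-\frac12\operatorname{tr}(AS_i)-C\sqrt\Delta/T$ |
| $-T^{1.9}\lvert\lambda\rvert^4$ | $1.9(1-\Delta)T^{0.9}\lvert\lambda\rvert^4-CT^{-0.1}\lvert\lambda\rvert^2$ |
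| $T^{-0.05}$ | $(1-\Delta)T^{-1.05}/20$ |

The third row uses $AH(t)A\preceq AH(t_+)A\preceq A$. The fourth uses Lemma 4. Completing the square shows that the fifth is at least $-CT^{-1.1}-C\Delta T^{-0.7}$.

The traces cancel. With
$$X=\Delta-\langle\lambda,\mu(a)\rangle+\tfrac12\lambda^\top H_i\lambda,$$
we obtain
$$1+\mathbb E'F'-F\ge X+T^{-1.05}/20-C\big(\sqrt\Delta\,T^{-0.8}+\Delta T^{-0.7}+T^{-1.1}\big).$$
By (R2), $|\langle\lambda,\mu(a)\rangle|\le C\Lambda\sqrt\Delta$. Fix a large constant $C_1$ and distinguish two cases.

- If $\Delta\ge C_1\Lambda^2$, then $X\ge\Delta/2$, and the errors involving $\Delta$ are $O(\Lambda\Delta)$.
- If $\Delta<C_1\Lambda^2$, those errors are $O(T^{-1.2})$, and (R3) gives $X\ge-CT^{-1.2}$.

For large $T_*$, both cases give
$$1+\mathbb E'F'-F\ge X/2+T^{-1.05}/30,\qquad X\ge-CT^{-1.2}. \tag{7}$$

### Leaving $\mathcal D$

Given $y$, define the linear functional
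$$\ell(z)=\langle x/|x|,z\rangle-\sum_{i:\,t_i(y)<0}t_i(z),$$
omitting the first term if $x=0$. It is supported on $J$, and $\ell(y)=D$. By (R2), $\ell(\mu(a))\le C\sqrt{\Delta(a)}$ for all $a$. Hence $(w+\rho\ell)/(1+C\rho^2)\in B$ for small $\rho>0$, and for $T\geq0$,
$$g(y)\ge T+\rho D/2-C\rho^2T.$$

After a step from $\mathcal D$ with $|\xi|\le T^{0.1}$, the new state has $T\ge T_*/2$, $|\lambda|\le2\Lambda$ and $D\le2T^{0.7}$. At such a state,
$$F\le T+3\Lambda D-T^{1.9}|\lambda|^4+C\log T.$$
Taking $\rho=8\Lambda$ gives
$$g-F\ge\Lambda D+T^{1.9}|\lambda|^4-CT^{0.2}.$$
If $D>T^{0.7}$ or $|\lambda|>\Lambda$, the right side is at least $T^{0.3}-CT^{0.2}\ge0$. If $T<T_*$, it is bounded below. So $F\le g+C_2$ at every such state outside $\mathcal D$, for some constant $C_2$.

### Conclusion

Let $\tilde F=F$ on $\mathcal D$ and $\tilde F=g+C_2$ elsewhere. Then $|\tilde F|\le C(1+|y|)$, so steps with $|\xi|>T^{0.1}$ contribute $O(T^{-10})$. By (7) and the boundary comparison, $n+\tilde F(Y_n,\lambda_n)$ is a submartingale up to the first exit from $\mathcal D$, under any policy.

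The exit occurs no later than $\tau$. By (1), the expected time remaining after it is at least $g(Y)$. For any policy with $\mathbb E\tau<\infty$, optional stopping therefore gives
$$\mathbb E\tau\ge F(L\mathbf 1,0)-C_2=L/I+\kappa\log L-O(1).$$
Together with (2), this proves the lower bounds. ∎

## 7. The upper bound in Theorem 2

We use the map $t$ of Section 6. If $\mathcal E=\{0\}$, take $\lambda=0$ throughout and let $\gamma$ be the ray through $p$.

### Perturbed experiments

Let $a_i(0)=a_i$. For small $\lambda\ne0$, let $a_i(\lambda)$ come within $|\lambda|^3$ of the supremum in (R3). By continuity in $\lambda$, this choice can be made measurable and countably valued.

Apply (R3) at $\lambda+v$, for $v\in\mathcal E$ with $|v|=|\lambda|^{3/2}$. This gives $\langle v,\Pi\mu(a_i(\lambda))-H_i\lambda\rangle\le C|\lambda|^3$. Consequently,
$$\Pi\mu(a_i(\lambda))=H_i\lambda+O(|\lambda|^{3/2}),\qquad\Delta(a_i(\lambda))=\tfrac12\lambda^\top H_i\lambda+O(|\lambda|^{5/2}). \tag{8}$$
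By (R2), the mean and covariance of $a_i(\lambda)$ are within $O(|\lambda|)$ of those of $a_i$.

### The schedule

Let $\eta=1/\log L$. Rounds are numbered backwards. Start at $T_K=L/I$ and put
$$n_k=\max(\eta T_k,T_k^{3/4}),\qquad T_{k-1}=T_k-n_k,$$
until reaching $T_0\in[T_*/2,T_*)$, where $T_*$ is a large constant.

There are $O(\log^2L)$ rounds with $T_k\ge\eta^{-4}$ and $O(\log L)$ others. Comparison with integrals gives, for $\beta>0$,
$$\sum_{l\ge k}n_lT_l^{-1-\beta}\le C_\beta T_k^{-\beta},\qquad\sum_k\Big(\frac{n_k}{T_k}\Big)^2\le\sum_k\frac{n_k}{T_k}\big(\eta+T_k^{-1/4}\big)\le C. \tag{9}$$

Let $R_k=\sum_{l=1}^kn_l^{3/4}$. Take the path $\gamma$ of Lemma 3(b) ending at $(T_K-R_K)p$. Define
$$s^k=\gamma(T_k-R_k)+R_kp,\qquad u^k=s^k-s^{k-1}.$$
Then $s^k\in\mathcal G$, $|s^k|=T_k$, $s^K=Lp/I$, $|u^k|=n_k$ and $u^k\ge n_k^{3/4}p$. The last inequality leaves room to correct errors in every coordinate.

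Put $c_k=\frac12\operatorname{tr}(H(s^{k-1})^{-1}S(u^k))$. It exceeds the cost of the corresponding piece of $\gamma$ by at most $C(n_k/T_k)^2+Cn_k^{3/4}/T_k$. Since $n_k^{3/4}\le n_kT_k^{-3/16}$, (9) gives
$$\sum_kc_k\le\kappa\log L+C. \tag{10}$$

### The plan

Before round $k$, let $y^k$ be the deficit and put
$$\lambda^k=H(s^k)^{-1}\Pi y^k,\qquad e^k=t(y^k)-s^k.$$
If $|\lambda^k|>T_k^{-0.45}$ or $|e^k|>n_k^{2/3}$, abort the plan and go to the finishing phase. Otherwise, for each $i$, use $a_i(\lambda^k)$ exactly $\lfloor u_i^k+e_i^k\rfloor$ times. These counts are nonnegative when $T_*$ is large.

The plan has length at most $2L/I$ and at most $rK$ stages. The whole test thus has $O(\log^2L)$ expected stages.

### Aborts are rare

Let $\zeta^k$ be the centered sum of the increments in round $k$, or $0$ if the round is not run. Then $\|\zeta^k\|_q\le C_q\sqrt{n_k}$. If the round is run, (8) gives
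$$e^{k-1}=-t(\zeta^k)+O(n_k^{0.55}),\qquad \Pi y^{k-1}=H(s^{k-1})\lambda^k-\Pi\zeta^k+\rho^k, \tag{11}$$
where $\rho^k$ is determined before the round and
$$|\rho^k|\le C\big(n_k|\lambda^k|^{3/2}+n_k^{2/3}|\lambda^k|\big)\le Cn_kT_k^{-0.675}.$$
So if all rounds $l>k$ are run, then
$$\lambda^k=\lambda^K-\sum_{l>k}H(s^{l-1})^{-1}(\Pi\zeta^l-\rho^l).$$

By (4), $\|\lambda^K\|_q=O(L^{-3/4})$ and $\|e^K\|_q=O(L^{1/4})$. By (9), the $\rho$ terms sum to $O(T_k^{-0.675})$. By (9) and Burkholder's inequality, the martingale terms have $L^q$ norm $O(T_k^{-1/2})$. Markov's inequality, applied to $\lambda^k$ and $e^k$, now gives
$$\mathbb P(\text{abort at round }k)\le C_qT_k^{-q}\quad\text{for every }q. \tag{12}$$

### The total gap

Let $G_k=\frac12(\lambda^k)^\top H(s^k)\lambda^k\ge0$. Set $G_k=0$ at all indices after an abort. By (8), if round $k$ is run, its total gap is
$$\tfrac12(\lambda^k)^\top H(u^k)\lambda^k+O(n_kT_k^{-9/8}).$$
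The conditional covariance of $\Pi\zeta^k$ is $S(u^k)+O(n_kT_k^{-1/4})$. So (11) gives
$$\mathbb E[G_{k-1}\mid\text{past}]=\tfrac12(\lambda^k)^\top H(s^{k-1})\lambda^k+c_k+O(n_kT_k^{-9/8}).$$
These two expressions add to $G_k+c_k+O(n_kT_k^{-9/8})$. Telescope, using $\mathbb EG_K=O(1)$, (9) and (10). Including the identification phase, the expected total gap up to time $\sigma$ is at most $\kappa\log L+C$. Wald's identity gives
$$\mathbb E\sigma\le L/I+\kappa\log L+C-\mathbb E\langle w,Y_\sigma\rangle. \tag{13}$$

### The final deficit

The pair $(t(y),\Pi y)$ determines the restriction $y_J$ linearly. On the event that the plan reaches index $k$, the vector $y^k_J$ therefore has $L^2$ norm $O(T_k)$. Since $T_0$ is bounded, (12) and Cauchy–Schwarz give $\mathbb E|(Y_\sigma)_J|\le C$.

For $j\notin J$, put $\ell_j(y)=y_j-\sum_it_i(y)\mu_j(a_i)$. By (R1), $\ell_j(L\mathbf 1)\le-L/C$. The functional $\ell_j$ vanishes on each $\mu(a_i)$, so its total drift during the plan is $O(\sum n_kT_k^{-0.45})=O(L^{0.55})$. Its other changes have $L^2$ norm $O(\sqrt L)$. The inequality $(z-b)_+\le z^2/(4b)$ for $b>0$ then gives $\mathbb E\,\ell_j(Y_\sigma)_+\le C$.

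Thus $\mathbb E|(Y_\sigma)_+|\le C$. By (5) and (13), $\mathbb EN\le L/I+\kappa\log L+C$. The test has level $L$, so its expected decision loss is $O(c)$. This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

Now $r=1$. Write $H=H_1$ and $S=S_1$, so that $t=T$ and $A=(TH)^{-1}$.

Regard each distribution on $\mathcal A$ as an experiment whose observation includes the label drawn. Conditions (A1) and (R3) are unchanged, and (R2) persists by Jensen's inequality. So Section 6 applies, and each stage uses a single experiment.

Since $\kappa>0$, some unit vector $v\in\mathcal E$ has $s^2:=v^\top H^{-1}SH^{-1}v>0$. For the current experiment $a$ and a parameter $\eta\in(0,1]$, put
$$\nu=H^{-1}\Pi\mu(a),\qquad u=\langle v,\lambda-\nu\rangle,\qquad z=u\sqrt{T/\eta},\qquad G=-\eta^2\cos z .$$
All constants below are independent of $\eta$. The term $G$ will measure the cost of holding $\nu$ fixed while $\lambda$ diffuses.

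First, on $\mathcal D$,
$$u^2+\sqrt\Delta/T\le CX+C'T^{-1.2}. \tag{14}$$
If $\Delta\ge C_1\Lambda^2$, the left side is $O(\Delta)$ and $X\ge\Delta/2$. Otherwise $|\nu|=O(\Lambda)$, and (R3) applied at $\nu$ gives $\Delta\ge\frac12\nu^\top H\nu-C\Lambda^3$. Then $X\ge\frac12(\lambda-\nu)^\top H(\lambda-\nu)-C\Lambda^3$, which proves (14).

Next take one step with $a$ held fixed. On $\{|\xi|\le T^{0.1}\}$,
$$z'-z=(\eta T)^{-1/2}(\omega+\rho),$$
where
$$\omega=-v^\top H^{-1}\Pi(\xi-\mu(a)),\qquad|\rho|\le C(1+|\xi|)^2(|u|+1/T).$$
The variable $\omega$ has mean zero and variance $s^2+O(\sqrt\Delta)$, and $u$ is bounded. Taylor's formula gives
$$G'-G\ge\eta^2\Big[(z'-z)\sin z+\tfrac12(z'-z)^2\cos z-\tfrac16|z'-z|^3\Big].$$
Using $|\sin z|\le|z|$ and $\cos z\ge1-z^2/2$, we obtain
$$\mathbb E'G'-G\ge\frac{\eta s^2}{2T}-C\big(u^2+\sqrt\Delta/T+T^{-3/2}\big). \tag{15}$$

The expected change in $\log T$ is at least $-2/T$. By (7), (14) and (15), for a small constant $\beta>0$ and large $T_*$, the function
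$$F_\eta=F+\beta G+\tfrac14\beta s^2\eta\log T$$
satisfies $1+\mathbb E'F_\eta'-F_\eta\ge T^{-1.05}/40$ on $\mathcal D$.

Changing the experiment changes $F_\eta$ by at most $2\beta\eta^2$. The boundary comparison of Section 6 still holds, because $F_\eta-F=O(\log T)$. The policy of Lemma 2 makes at most $k$ expected changes. Optional stopping as in Section 6, followed by Lemma 2, gives
$$\mathbb EN\ge L/I+\kappa\log L+\tfrac14\beta s^2\eta\log L-2\beta\eta^2k-C.$$
Taking $\eta=\min\{1,s^2\log L/(16k)\}$ proves the inequality.

Finally, suppose all hypotheses are regular. By (3) and the bounds of Sections 6 and 7, a test with risk $R(c)+O(c)$ has level $L-O(1)$ and satisfies $\mathbb EN\le L/I+\kappa\log L+O(1)$. It therefore needs $k=\Omega(\log^2L)$. Theorem 2 gives sufficiency. ∎

## 9. Examples

### A one-bit sensor

Let the raw observation $X$ have density $f_0(x)=1/2$ or $f_\pm(x)=(1\pm\theta x)/2$ on $[-1,1]$, with $0<\theta<\sqrt{2/3}$. The sensor sends the indicator of an arbitrary measurable set $U$.

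Put $p=\mathbb P_0(U)$, $q=1-p$ and $z=\mathbb E_0[X;U]$. After complementing $U$ if necessary, $0\le z\le pq$, with $z=pq$ for threshold sets. Since $\mathbb P_\pm(U)=p\pm\theta z$, under hypothesis $0$ we have
$$\Phi:=\mu_++\mu_-=-p\log(1-\theta^2z^2/p^2)-q\log(1-\theta^2z^2/q^2).$$
This is increasing in $z$. On the boundary $z=v:=pq$,
$$\Phi=\sum_{n\ge1}\frac{\theta^{2n}}n\,v\,(p^{2n-1}+q^{2n-1}).$$
Since $|d(p^j+q^j)/dv|\le j$ and $v\le1/4$,
$$\frac{d\Phi}{dv}\ge\theta^2-\frac{\theta^4}{2(1-\theta^2)}>0.$$
So the sign quantizer, $(p,z)=(\frac12,\frac14)$, is the unique maximizer. At it, $\mu_+=\mu_-=I_0=-\frac12\log(1-\theta^2/4)$. Thus (R1) holds with $r=1$ and $w=(1,1)/(2I_0)$.

Define the positive numbers
$$\ell=\log\frac{2+\theta}{2-\theta},\qquad b=\frac{\theta}{1-\theta^2/4}-\ell,\qquad h=\frac{\theta^2(1-3\theta^2/4)}{(1-\theta^2/4)^2}.$$
With $s=p-\frac12$ and $\zeta=pq-z\ge0$, Taylor expansion gives, for some $h'>0$,
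$$\Delta=\frac{hs^2}{2I_0}+h'\zeta+O(|s|^3+|s|\zeta+\zeta^2),\qquad\mu_+-\mu_-=2bs+O(s^2+\zeta).$$
Hence (R2)–(R4) hold, with $H=2b^2I_0/h$ and $S=\ell^2/2$. Therefore
$$\kappa_0=\frac{h\ell^2}{8b^2I_0}>0.$$

Under hypothesis $+$, convexity shows that, for every quantizer, the divergence to $0$ is at most half the divergence to $-$. So $+$ is regular with $J=\{0\}$ and $\mathcal E=\{0\}$. The same holds for $-$. Thus
$$R(c)=c\log\frac1c\sum_m\frac{\pi_m}{I_m}+\pi_0\kappa_0\,c\log\log\frac1c+O(c).$$
Reaching this risk to within $O(c)$ takes order $(\log\log(1/c))^2$ quantizer changes. This confirms the expectation of Wang and Mei, already for one sensor, one bit and three hypotheses. It also shows that no bounded number of stages suffices.

### A steerable Gaussian sensor

Choose a unit vector $a=(\sin s,\cos s)$ with $|s|\le\pi/2$. Observe a normal variable with variance $1$ and mean $\langle a,\theta_m\rangle$, where $\theta_0=0$ and $\theta_\pm=(1,\pm\sqrt3)/2$. Under hypothesis $0$,
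$$\mu_\pm=\tfrac38-\tfrac14\sin^2s\pm\tfrac{\sqrt3}8\sin2s.$$
So $I=3/8$, $H=9/32$ and $S=3/2$. Theorem 2 gives
$$n_0(L)=\tfrac83(L+\log L)+O(1).$$

### Scope

When $\Gamma=0$ and regularity fails, our results determine the sample size only up to $o(\sqrt L)$. Dependence over time is not treated. The coefficient $\kappa$ can be large, so the logarithmic regime may begin only at very small error probabilities.
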